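\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title[A Short Proof Of Resolvent Bounds For Singular Potentials]{A Short Proof Of Resolvent Bounds For Radially Lipschitz Potentials With Singularities At The Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operator $-h^2\Delta+V-E$ on $\R^n$, $n\geq 2$, where $E>0$ and $V$ is a long-range potential, Lipschitz in the radial variable away from the origin, with $|V|+r|\partial_rV|=O(r^{-\delta})$ as $r\to0$. Obovu proved that, for $\delta<4(\sqrt2-1)$, the weighted resolvent is bounded by $e^{C/h}$ and the exterior weighted resolvent by $C/h$. We derive both bounds from one energy identity, with no Mellin transform and no separate estimate near the origin. The proof is the same in every dimension and covers all $\delta<2$ and $0<h\leq1$.
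\end{abstract}

\maketitle

\section{Introduction}

For $n\geq2$ and $h>0$, consider
\[
P=P(h):=-h^2\Delta+V
\]
on $L^2(\R^n)$. We write $x=r\theta$ with $r=|x|$ and $\theta\in\Sph^{n-1}$, put $\ang{x}=\ang{r}=(1+r^2)^{1/2}$, and use a prime for $\partial_r$.

The potential is real-valued, its distributional derivative $V'$ lies in $L^1_{\mathrm{loc}}(\R^n\setminus\{0\})$, and
\begin{gather}
V\in L^p(\R^n)+L^\infty(\R^n)\quad\text{for some }p\geq2\text{ with }p>n/2,\label{V1}\\
|V|\leq c_1r^{-\delta},\qquad r|V'|\leq c_1r^{-\delta}\qquad\text{for }0<r<1,\label{V2}\\
|V|\leq y(r),\qquad r|V'|\leq c_0m(r)\qquad\text{for }r>1.\label{V3}
\end{gather}
Here $c_0,c_1>0$ and $0\leq\delta<2$. The function $y\geq0$ is bounded and decreases to zero at infinity, and $m:(0,\infty)\to[0,1]$ satisfies
\begin{equation}\label{mcond}
\lim_{r\to\infty}m(r)=0,\qquad (1+r)^{-1}m(r)\in L^1(0,\infty).
\end{equation}
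Under \eqref{V1}, $P$ is self-adjoint with domain $H^2(\R^n)$ and is bounded $H^2(\R^n)\to L^2(\R^n)$; see \cite[Theorem 8]{Ne64}. This standard fact is the only result we quote.

\begin{theorem}\label{main}
Let $E>0$ and $s>\frac12$, and assume \eqref{V1} to \eqref{mcond}. There are $M>0$, depending only on $E,y,c_0,c_1,\delta,m$, and $C_2,C_3>0$, depending only on these and on $s$, such that for all $\varepsilon>0$ and $h\in(0,1]$,
\begin{gather}
\norm{\ang{x}^{-s}(P-E\pm i\varepsilon)^{-1}\ang{x}^{-s}}_{L^2(\R^n)\to L^2(\R^n)}\leq e^{C_3/h},\label{global}\\
\norm{\ang{x}^{-s}\ind{|x|\geq M}(P-E\pm i\varepsilon)^{-1}\ind{|x|\geq M}\ang{x}^{-s}}_{L^2(\R^n)\to L^2(\R^n)}\leq\frac{C_2}{h}.\label{exterior}
\end{gather}
If $\supp V\subset B(0,R_0)$, then $M=C_1E^{-1/2}$ is admissible, with $C_1=C_1(y,c_0,c_1,\delta,R_0)$.
\end{theorem}

For $\delta<4(\sqrt2-1)$ and small $h$, this is the main theorem of Obovu \cite{Ob24}. Our purpose is to give a simpler proof. The larger ranges of $\delta$ and $h$ are a by-product.

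Exponential bounds like \eqref{global} are due to Burq \cite{Bu98,Bu02}, and exterior bounds like \eqref{exterior} to Cardoso and Vodev \cite{CV02}. Datchev \cite{Da14} gave an elementary proof of both when $n\neq2$, for bounded potentials that are Lipschitz in $r$. Galkowski and Shapiro \cite{GS22}, also for $n\neq2$, allowed a singularity with $\delta<\sqrt8-2$ and obtained the radius $M=C_1E^{-1/2}$.

In dimension two these arguments call for a weight that vanishes quadratically at the origin, and the resulting Carleman estimates degenerate there. Shapiro \cite{Sh19} repaired this by adding a second estimate centred at another point, which requires a bound on all of $\nabla V$. Obovu \cite{Ob24} repaired it with a near-origin estimate based on the Mellin transform, following \cite{DGS23}. That estimate is used again in \cite{Sh24}. We choose the phase so that the degeneration does not occur.

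To describe the method, let $\varphi\in C^2(0,\infty)$ be a real phase and set
\begin{equation}\label{defs}
\psi:=(\varphi')^2-h\varphi'',\qquad W:=E+\psi-V+\frac{h^2}{4r^2},\qquad \Lambda:=-\Delta_{\Sph^{n-1}}+\frac{(n-2)^2}{4}\geq0.
\end{equation}
Since $(n-1)(n-3)=(n-2)^2-1$, the conjugated operator is
\[
P_\varphi:=e^{\varphi/h}r^{\frac{n-1}2}(P-E)r^{-\frac{n-1}2}e^{-\varphi/h}=-h^2\partial_r^2+2h\varphi'\partial_r+h^2r^{-2}\Lambda-W.
\]
Norms and inner products with a subscript $S$ are those of $L^2(\Sph^{n-1})$, and the others are those of $L^2(\R^n)$. For $u\in e^{\varphi/h}r^{\frac{n-1}2}C_c^\infty(\R^n)$ we use the spherical energy of \cite{CV02,Da14},
\[
F(r):=\norm{hu'}_S^2-h^2r^{-2}\ang{\Lambda u,u}_S+\ang{Wu,u}_S.
\]
Suppose that $\psi$ and a weight $w(r)$ are locally Lipschitz on $(0,\infty)$. Then so is $wF$, because $V$ and $V'$ are bounded away from the origin. In $(wF)'$, the terms in which the derivative falls on $u$ or $u'$ add up to
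\[
2w\Re\ang{h^2u''-h^2r^{-2}\Lambda u+Wu,u'}_S=2w\Re\ang{2h\varphi'u'-P_\varphi u,u'}_S.
\]
Hence, for almost every $r$,
\begin{equation}\label{identity}
\begin{split}
(wF)'+2w\Re\ang{P_\varphi u,u'}_S&=w'\norm{hu'}_S^2+\ang{(wW)'u,u}_S\\
&\quad+4hw\varphi'\norm{u'}_S^2-h^2(r^{-2}w)'\ang{\Lambda u,u}_S.
\end{split}
\end{equation}
The second line is non-negative if $w\geq0$, $\varphi'\geq0$ and $r^{-2}w$ is non-increasing. The task is therefore to bound $(wW)'$ from below.

We take $w=r^2$ and $\psi=Kr^{-\delta}$ near the origin, where $K$ is large and where we arrange that $\delta\geq1$, \emph{even if $V$ is bounded}. Then $(wW)'\geq r^{1-\delta}\geq1$ near the origin, so \eqref{identity} controls $u$ there although $w'$ tends to zero. This is the main observation of the paper. Also, the term $h\varphi''$ is part of $W$ and never has to be estimated. In \cite{Ob24} it is treated as an error, which leads to the condition $1-\delta/2-\delta^2/16>0$, that is, $\delta<4(\sqrt2-1)$. Finally, we state the Carleman estimate in a form that is continuous on $H^2(\R^n)$, which makes the usual approximation argument in weighted spaces unnecessary.

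The other ingredients come from earlier work. Including $h\varphi''$ in the potential, and bringing $w\psi$ down to zero at a rate proportional to $Ew'$, are ideas of \cite{Da14}. Prescribing $\psi$ and solving the Riccati equation in \eqref{defs} for $\varphi$ is due to Datchev and de Hoop \cite[Proposition 3.1]{DdH16}. Shapiro \cite{Sh19} combined this, for bounded $\psi$, with the weight $r^2$, and we treat the term containing $\varepsilon$ much as he does. Phases with $\varphi'$ of size $r^{-\delta/2}$, and weights adapted to $m$ at infinity, appear in \cite{GS22,Ob24}.

\section{The Phase and Weight Functions}

Increasing $s$ decreases the norms in Theorem \ref{main}, and increasing $\delta$ weakens \eqref{V2}. So we assume from now on that
\[
\tfrac12<s\leq1,\qquad 1\leq\delta<2,\qquad 0<h\leq1.
\]
The letters $C,c$ denote positive constants depending only on $E,s,y,c_0,c_1,\delta,m$. Inequalities involving derivatives are meant almost everywhere.

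With $c_2:=\max\{2c_1,\,c_0+\sup y\}$, conditions \eqref{V2} and \eqref{V3} give
\begin{equation}\label{Vall}
|V|+r|V'|\leq c_2(1+r)^\delta r^{-\delta}\qquad\text{for }r>0.
\end{equation}
Let $b$ be the least number with $b\geq\min\{1,E^{-1/2}\}$ such that
\begin{equation}\label{Vfar}
|V|+r|V'|\leq E/4\qquad\text{almost everywhere on }r>b.
\end{equation}
By \eqref{V3} and \eqref{mcond}, $b$ exists and is bounded above in terms of $E,y,c_0,m$. Put
\begin{equation}\label{KM}
K:=\frac{(1+2c_2)(1+b)^\delta}{2-\delta},\qquad M^2:=b^2+\frac2E\big(1+Kb^{2-\delta}\big).
\end{equation}
Thus $b$, $K$ and $M$ are bounded above and below by positive constants depending only on $E,y,c_0,c_1,\delta,m$. We define $\psi$ by
\begin{equation}\label{psi}
r^2\psi(r):=\min\Big\{Kr^{2-\delta},\ \frac E2(M^2-r^2)_+\Big\}.
\end{equation}
Dividing by $r^2$ shows that $\psi$ is non-negative, non-increasing and locally Lipschitz on $(0,\infty)$. It vanishes on $[M,\infty)$. By the choice of $M$, the minimum equals $Kr^{2-\delta}$ for $r\leq b$.

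\begin{lemma}\label{phase}
There is $\varphi\in C^2(0,\infty)$, depending on $h$, such that $(\varphi')^2-h\varphi''=\psi$ and
\[
0\leq\varphi'\leq\sqrt K\,r^{-\delta/2},\qquad -C\leq\varphi\leq0,\qquad\varphi=0\ \text{ on }[M,\infty).
\]
\end{lemma}

\begin{proof}
Let $Y$ be the solution on $(0,\infty)$ of the linear equation $h^2Y''=\psi Y$ that equals $1$ on $[M,\infty)$. Then
\[
(YY')'=(Y')^2+h^{-2}\psi Y^2\geq0,\qquad\big((hY')^2-\psi Y^2\big)'=-\psi'Y^2\geq0.
\]
The functions $YY'$ and $(hY')^2-\psi Y^2$ vanish on $[M,\infty)$, so both are non-positive everywhere. The first shows that $Y^2$ is non-increasing, whence $Y\geq1$ and $Y'\leq0$. The second then gives $0\leq-hY'/Y\leq\sqrt\psi\leq\sqrt K\,r^{-\delta/2}$. Take $\varphi:=-h\log Y$, so that $(\varphi')^2-h\varphi''=h^2Y''/Y=\psi$. The bound $\varphi\geq-C$ follows by integrating $\varphi'$ over $(r,M)$, since $\delta<2$.
\end{proof}

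We fix this phase and turn to the weight. For $r>M$ put
\[
\nu(r):=\norm{rV'(r,\cdot)}_{L^\infty(\Sph^{n-1})},\qquad\sigma(r):=\Big(\frac Mr\Big)^{2s-1}+\frac{2\nu(r)}E,
\]
and define
\[
w(r):=\begin{cases}r^2,&0<r\leq M,\\[2pt] M^2\exp\int_M^r\sigma(t)\,t^{-1}dt,&r>M.\end{cases}
\]
By \eqref{Vfar} we have $\nu\leq E/4$, so $\sigma\leq2$ and $r^{-2}w$ is non-increasing. Also $\int_M^\infty\sigma(t)t^{-1}dt\leq C$, because $s>\frac12$ and $\nu\leq c_0m$ for $r>1$. Therefore
\begin{equation}\label{wupper}
0<w\leq C\min\{r^2,1\},\qquad 0<w'\leq2w/r\leq C.
\end{equation}

\begin{lemma}\label{weight}
With $W$ as in \eqref{defs}, we have $w'\geq c\,w^2\ang{r}^{-2s}$ and $(wW)'\geq c\ang{r}^{-2s}$.
\end{lemma}

\begin{proof}
The first inequality holds because $w\leq C$, while $w'/w\geq2/M$ for $r<M$ and $w'/w\geq M^{2s-1}r^{-2s}$ for $r>M$.

For $r<M$ the term $h^2/(4r^2)$ contributes only a constant to $wW$, so
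\[
(wW)'=2Er+(r^2\psi)'-(r^2V)'\geq2Er+(r^2\psi)'-2r\big(|V|+r|V'|\big).
\]
If $r<b$, then \eqref{Vall}, \eqref{KM} and $\delta\geq1$ give
\[
(wW)'\geq\big((2-\delta)K-2c_2(1+b)^\delta\big)r^{1-\delta}=(1+b)^\delta r^{1-\delta}\geq1.
\]
If $b<r<M$, then $(r^2\psi)'\geq-Er$ by \eqref{psi}, so \eqref{Vfar} gives $(wW)'\geq Er/2\geq Eb/2$.

For $r>M$ we have $\psi=0$, so $W\geq3E/4$ and $rW'\geq-\nu-h^2/(2r^2)$. Since $M^2\geq2/E$ and $2s-1\leq2$, we also have $h^2/(2r^2)\leq\frac E4(M/r)^{2s-1}$. Hence
\[
(wW)'=\frac wr\,(\sigma W+rW')\geq\frac wr\Big(\frac{3E}4\sigma-\nu-\frac E4\Big(\frac Mr\Big)^{2s-1}\Big)\geq\frac{Ew}{2r}\Big(\frac Mr\Big)^{2s-1}\geq\frac E2M^{2s+1}r^{-2s}.\qedhere
\]
\end{proof}

\section{The Carleman Estimate}

Define
\[
\omega:=\ang{x}^{-s}e^{\varphi/h},\qquad Xv:=whv'+w\Big(\varphi'+\frac{(n-1)h}{2r}\Big)v.
\]
Then $0<\omega\leq1$. The coefficients of $X$ are real, and they are bounded by Lemma \ref{phase} and \eqref{wupper}. In particular, $X$ is bounded $H^1(\R^n)\to L^2(\R^n)$.

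\begin{lemma}\label{carleman}
For all $v\in H^2(\R^n)$,
\begin{equation}\label{carl}
\norm{\omega v}^2+\norm{\omega Xv}^2\leq\frac Ch\Re\ang{(P-E)v,e^{2\varphi/h}Xv}.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $h$, both sides are continuous on $H^2(\R^n)$, so we may take $v\in C_c^\infty(\R^n)$. Let $u:=e^{\varphi/h}r^{\frac{n-1}2}v$, so that
\begin{equation}\label{dictionary}
whu'=e^{\varphi/h}r^{\frac{n-1}2}Xv,\qquad P_\varphi u=e^{\varphi/h}r^{\frac{n-1}2}(P-E)v.
\end{equation}
The second line of \eqref{identity} is non-negative, so Lemma \ref{weight} gives
\[
c\ang{r}^{-2s}\big(\norm{u}_S^2+\norm{whu'}_S^2\big)\leq(wF)'+\frac2h\Re\ang{P_\varphi u,whu'}_S.
\]
The function $wF$ vanishes for large $r$. As $r\to0$ with $h$ fixed, $r\varphi'$ and $r^2W$ stay bounded, and $u$, $ru'$ and $\Lambda u$ are $O(r^{1/2})$ because $n\geq2$. Thus $wF=r^2F=O(r)$. Integrating over $(t,\infty)$, letting $t\to0$ and using \eqref{dictionary}, we obtain \eqref{carl}.
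\end{proof}

\section{Resolvent Estimates}

\begin{proof}[Proof of Theorem \ref{main}]
We shall show that
\begin{equation}\label{both}
\norm{\omega(P-E\pm i\varepsilon)^{-1}\omega}_{L^2(\R^n)\to L^2(\R^n)}\leq C/h.
\end{equation}
By Lemma \ref{phase}, $\omega\geq e^{-C/h}\ang{x}^{-s}$ everywhere and $\omega=\ang{x}^{-s}$ for $|x|\geq M$. So \eqref{both} implies both \eqref{global} and \eqref{exterior}.

Given $g\in L^2(\R^n)$, put
\[
v:=(P-E\pm i\varepsilon)^{-1}\omega g\in H^2(\R^n),\qquad N^2:=\norm{\omega v}^2+\norm{\omega Xv}^2<\infty.
\]
Pairing the equation $(P-E\pm i\varepsilon)v=\omega g$ with $v$ and taking imaginary parts gives $\varepsilon\norm{v}^2\leq|\ang{g,\omega v}|$. Hence
\begin{equation}\label{imag}
\varepsilon\norm{v}^2\leq N\norm{g},\qquad\varepsilon\norm{v}\leq\norm{g}.
\end{equation}
Pairing it with $w^2v$ and taking real parts gives
\[
\norm{wh\nabla v}^2=\Re\ang{\omega g,w^2v}-2h\Re\ang{whv',w'v}+\ang{(E-V)w^2v,v}.
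\]
By \eqref{Vall} and \eqref{wupper}, the functions $w$, $w'$ and $w^2|V|$ are at most $C$. The right side is therefore at most $C\norm{v}(\norm{g}+\norm{wh\nabla v}+\norm{v})$, and so
\begin{equation}\label{real}
\norm{wh\nabla v}\leq C(\norm{v}+\norm{g}).
\end{equation}

Now substitute $(P-E)v=\omega g\mp i\varepsilon v$ in \eqref{carl}. The zeroth-order part of $X$ is real, so it drops out of the term containing $\varepsilon$. Using $\varphi\leq0$, then \eqref{real}, then \eqref{imag}, we find
\begin{align*}
chN^2&\leq\Re\ang{g,e^{2\varphi/h}\omega Xv}\pm\varepsilon\Im\ang{v,e^{2\varphi/h}whv'}\\
&\leq N\norm{g}+C\varepsilon\norm{v}(\norm{v}+\norm{g})\\
&\leq C\big(N\norm{g}+\norm{g}^2\big).
\end{align*}
As $h\leq1$, this yields $N\leq C\norm{g}/h$, which proves \eqref{both}.

It remains to check the claims about $M$. Estimate \eqref{exterior} persists when $M$ is increased, so we may replace the number in \eqref{KM} by any upper bound for it. As noted after \eqref{KM}, there is such a bound depending only on $E,y,c_0,c_1,\delta,m$. Suppose now that $\supp V\subset B(0,R_0)$. Then $|V|+r|V'|$ vanishes for $r>R_0$, and by \eqref{Vall} it is at most $c_2(1+R_0)^2r^{-2}$ for all $r$. The definition of $b$ gives
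\[
b\leq\max\{1,R_0\},\qquad Eb^2\leq\max\{1,\,4c_2(1+R_0)^2\}.
\]
Hence $EM^2=Eb^2+2+2Kb^{2-\delta}$ is bounded, for all $E>0$, by a constant $C_1^2$ depending only on $y,c_0,c_1,\delta,R_0$.
\end{proof}

\end{document}
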